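\documentclass[prb,aps,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Flattening every band of a multi-strand Creutz network: construction and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A staggered $N$-strand Creutz network that decouples into Su-Schrieffer-Heeger chains has at most four flat bands, however large $N$ may be. We show that an explicit strand dependence of the real hopping integrals makes all $2N$ bands flat, for every $N$ and every strength of the rungs. The flat strip binds exactly $N(N-1)/2$ compact states at each end, against at most $N$ for a decoupled one. We also prove a converse. Among unstaggered networks with arbitrary strand dependent parameters, in a magnetic field of arbitrary transverse profile, exactly two families have all bands flat. They begin with the $\pi$-flux Creutz ladder and the $\pi$-flux diamond chain. It follows that, for even $N$ and without rungs, our staggered solution is unique. All results are analytically exact.
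\end{abstract}

\maketitle

\section{Introduction}

Destructive interference can confine an eigenstate of a periodic lattice to a few sites. The translates of such a compact localized state (CLS) form a flat band~\cite{leykam}. When every band is flat, any localized wave packet stays in a finite `Aharonov-Bohm cage'~\cite{vidal1}. The standard quasi-one dimensional examples are the Creutz ladder~\cite{creutz} and the diamond chain~\cite{vidal2} at flux $\pi$, and the second has been built from photonic waveguides~\cite{seba}.

The Creutz ladder is also topological. Like the Su-Schrieffer-Heeger (SSH) chain~\cite{su,asboth}, it has a quantized Zak phase~\cite{zak} and protected edge states. Two-leg variants with larger unit cells have more flat bands and more edge states~\cite{kuno,zurita1,zurita2}.

Mukherjee, Nandy, Sil and Chakrabarti~\cite{mnsc} widened the ladder to an $N$-strand Creutz strip network (CSN), with diagonal hoppings that alternate between $u$ and $v$ along the strip. They decoupled it into independent chains, and obtained flat bands by tuning a hopping of one chain to zero. As we shall see, such a decoupling cannot flatten more than four of the $2N$ bands.

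Completely flat lattices with many bands are known in other geometries, such as rhombic chains with nilpotent $U(N)$ interference matrices~\cite{li} and glued trees~\cite{osborne}. Danieli \textit{et al.}~\cite{danieli} generate one dimensional completely flat lattices by local unitary transformations, which do not preserve a prescribed set of bonds. Poon and Woerdeman~\cite{poon} characterize Hermitian pencils $P\cos k+Q\sin k$ of constant spectrum by trace conditions. For a CSN there are of order $N^2$ such nonlinear conditions on of order $N$ parameters. These works do not decide which wide Creutz strips are completely flat.

Here we construct a completely flat staggered CSN of every width, with real hoppings and no additional bonds. We then find \emph{all} completely flat unstaggered CSN's in a magnetic field that depends on the transverse coordinate, and deduce a uniqueness statement for the staggered strip. The square-root couplings that emerge are familiar from perfect state transfer~\cite{christandl}, higher-spin Dirac lattices~\cite{dora} and Fock-state lattices~\cite{cai}. That a rotating spin has a constant spectrum is elementary. The main work lies in proving that the geometry allows only one alternative to it.

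Section II contains the construction and the classification. Section III gives the topological invariants and the edge states, and section IV concludes.

\section{Finding the Flat Bands}

Let $\Psi_j$ collect the amplitudes $\psi_{j,n}$ on the strands $n=1,\dots,N$ of the $j$-th column, with $N\ge2$. The tight binding difference equation is
\begin{equation}
(E-V)\Psi_j=T_{j-1}^\dagger\Psi_{j-1}+T_j\Psi_{j+1}.
\label{diff}
\end{equation}
The real symmetric tridiagonal matrix $V$ holds the on-site potentials and the rungs. The tridiagonal matrix $T_j$ holds the hoppings along the strands and along the diagonals. We call the pair of strands $(n,n+1)$ \emph{link} $n$. As in Ref.~\cite{mnsc}, each plaquette of a CSN has two equal, nonzero diagonals:
\begin{equation}
(T_j)_{n,n+1}=(T_j)_{n+1,n}\neq0 .
\label{cross}
\end{equation}
By a \emph{staggered} CSN we mean one with
\begin{equation}
V=t_yC,\qquad
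T_j=\begin{cases}t_xD+uB,& j\ \text{odd},\\ t_xD+vB,& j\ \text{even}.\end{cases}
\label{stag}
\end{equation}
Here everything is real, $uv\ne0$, $D$ is diagonal, and $B$ and $C$ are symmetric and tridiagonal with zero diagonal. The strip of Ref.~\cite{mnsc} has $D_{nn}=B_{n,n+1}=C_{n,n+1}=1$.

We call a tridiagonal matrix \emph{irreducible} if all entries next to its diagonal are nonzero, and write $e_n$ for the unit vector on strand $n$. Three standard properties of an irreducible matrix $A$ will be used.

(a) An eigenvector is fixed by its first component, so every eigenspace is one dimensional.

(b) The vectors $A^le_1$ span the whole space, so any matrix that commutes with $A$ is a polynomial in $A$.

(c) The two off-diagonal corner entries of $(E-A)^{-1}$ are nonzero whenever the inverse exists, by Cramer's rule.

\subsection{Staggered strips: flat bands and their degeneracy}

\subsubsection{Two strands, and the limit of decoupling}

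For the uniform two-strand ladder, the combinations $\psi_{j,1}\pm\psi_{j,2}$ form two SSH chains with hoppings $t_x\pm u$ and $t_x\pm v$~\cite{mnsc}. The choice $t_x=u=-v$ cuts both chains into dimers, and all four bands are flat.

This does not extend to wider strips. Suppose that unitary changes of basis, one on the odd and one on the even columns, make the on-site and hopping matrices diagonal. Each of the resulting $N$ chains has a dispersion relation
\begin{equation}
(E-\mu)(E-\mu')=|\lambda+\lambda'e^{ik}|^2,
\end{equation}
and has a flat band only if $\lambda\lambda'=0$. By (a), the kernels of $T_1$ and $T_2$ are at most one dimensional, so at most two chains are flat. Hence \emph{a decoupled staggered CSN has at most four flat bands}. It also has at most $N$ edge states at an end, one per chain.

\subsubsection{The $N$-strand strip}

Put $b_n=\sqrt{n(N-n)}$. Let $S_+$ have the entries $(S_+)_{n,n+1}=b_n$ and no others, and let $S_-=S_+^\dagger$. Then
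\begin{equation}
\begin{gathered}
X=S_++S_-,\qquad Y=-i(S_+-S_-),\\
Z=\mathrm{diag}(N+1-2n)
\end{gathered}
\end{equation}
are twice the matrices of a spin $(N-1)/2$. We also need $\Gamma=\mathrm{diag}(1,-1,1,-1,\dots)$ and $F=\mathrm{diag}(1,1,-1,-1,1,1,\dots)$. In Eq.~\eqref{stag} we choose $D=\Gamma Z$, $B=X$ and $C=FXF$, that is,
\begin{equation}
\begin{gathered}
D_{nn}=(-1)^{n+1}(N+1-2n),\\
B_{n,n+1}=b_n,\qquad C_{n,n+1}=(-1)^{n+1}b_n .
\end{gathered}
\label{profile}
\end{equation}
For $N=2$ this is the uniform ladder. For $N\ge3$ the matrices $D$ and $B$ do not commute.

\medskip\noindent\textbf{Result 1.} \textit{With the profile \eqref{profile} and $t_x=u=-v\equiv t$, all $2N$ bands are flat, for every $N$ and every $t_y$. Their energies are the eigenvalues of}
\begin{equation}
h_\pm=2tX\pm t_y\Gamma Z .
\label{hpm}
\end{equation}

To prove this, we change the basis by $\Psi_j=\Gamma^jFW\Phi_j$, where $W=e^{i\pi Y/4}$. The spin rotation $W$ commutes with $Y$ and obeys $W^\dagger ZW=X$ and $W^\dagger XW=-Z$. Comparing entries gives $\Gamma X\Gamma=-X$ and $FX\Gamma F=-iY$. For any $t_x,t_y,u,v$, the transformed matrices are therefore
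\begin{align}
\tilde V_j&=-(-1)^jt_yZ,\nonumber\\
\tilde T_j&=(t_x+u)S_++(t_x-u)S_-\quad(j\ \text{odd}),\label{rot}\\
\tilde T_j&=(t_x-v)S_++(t_x+v)S_-\quad(j\ \text{even}).\nonumber
\end{align}
At $t_x=u=-v=t$ every $\tilde T_j$ equals $2tS_+$, and Eq.~\eqref{diff} becomes
\begin{multline}
[E+(-1)^jt_y(N+1-2n)]\,\phi_{j,n}\\
=2t\,(b_{n-1}\phi_{j-1,n-1}+b_n\phi_{j+1,n+1}).
\label{slant}
\end{multline}
Only sites with the same value of $r=j-n$ are coupled. The strip thus falls apart into \emph{finite, slanted} chains of $N$ sites. Chain $r$ occupies the columns $r+1,\dots,r+N$, and its Hamiltonian is $h_+$ for even $r$ and $h_-$ for odd $r$. The eigenvectors of these chains form a complete orthonormal set of CLS's, which proves Result 1.

The degeneracies follow from Eq.~\eqref{hpm}. By (a), each of $h_\pm$ has a simple spectrum. For $t_y=0$ the levels are $E=2t(N+1-2s)$, $s=1,\dots,N$, each twofold degenerate.

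For odd $N$ the reversal $n\to N+1-n$ exchanges $h_+$ and $h_-$, so the rungs never lift the degeneracy. Three strands, for example, have the twofold levels $0$ and $\pm2(4t^2+t_y^2)^{1/2}$.

For even $N$ the diagonal entries of $\Gamma Z$ are all congruent to $N-1$ modulo $4$, and their negatives are not. So $h_+$ and $h_-$ share no eigenvalue at large $|t_y|$. The resultant of their characteristic polynomials is then a nonzero polynomial in $t_y$. Hence the degeneracy is completely lifted for all but finitely many $t_y$. Four strands have the eight flat bands
\begin{equation}
E=\sigma t_y+2\sigma't\pm2\sqrt{t_y^2-2\sigma\sigma'tt_y+4t^2},
\end{equation}
with $\sigma,\sigma'=\pm1$.

\subsection{All completely flat strips in a magnetic field}

We now ask what other profiles can work. We first take an unstaggered strip, $T_j=T$, in a perpendicular field with vector potential $(A_x(y),0)$. The rungs acquire no phase, and the two diagonals of a plaquette, both traversed from left to right, acquire the same phase. We therefore let $V$ be \emph{any} real symmetric tridiagonal matrix, and $T$ be \emph{any} complex tridiagonal matrix obeying Eq.~\eqref{cross}. The Bloch Hamiltonian is
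\begin{equation}
H(k)=V+P\cos k+Q\sin k,
\label{bloch}
\end{equation}
where $P=T+T^\dagger$ and $Q=i(T-T^\dagger)$ are real and symmetric, and $T=(P-iQ)/2$. We identify networks that differ by a shift or a rescaling of the energy, or by the gauge changes $k\to k+k_0$ and $e_n\to\pm e_n$.

\medskip\noindent\textbf{Result 2.} \textit{All $N$ bands of Eq.~\eqref{bloch} are flat if and only if one of the following holds.}

\textit{(I) $N\ge2$ is arbitrary, and}
\begin{equation}
H(k)=Z\cos k+X\sin k .
\end{equation}

\textit{(II) $N=2M+1$ and, for some real $\delta$ and $m=1,\dots,M$,}
\begin{equation}
\begin{gathered}
H_{nn}=(-1)^n\delta,\qquad H_{2m,2m+1}=\sqrt m\,\cos k,\\
H_{2m-1,2m}=\sqrt{M+1-m}\,\sin k .
\end{gathered}
\end{equation}

Family I starts with the flat Creutz ladder. Family II starts with two interpenetrating copies of the $\pi$-flux diamond chain.

Both families are flat. In family I, $H(k)$ is a rotated copy of $Z$. For family II, take two boson modes $\alpha,\beta$. Identify strand $2m-1$ with the Fock state $|M+1-m,m-1\rangle$, and strand $2m$ with $|M-m,m-1\rangle$. The block of $H(k)$ from the odd to the even strands is then $\alpha\sin k+\beta\cos k$. This annihilates a rotated mode, so its nonzero singular values are $\sqrt1,\dots,\sqrt M$ for every $k$. The energies are $-\delta$ and $\pm\sqrt{m+\delta^2}$.

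We prove the converse in the next three steps, assuming that all bands are flat.

\subsubsection{A constant generator}

By Eq.~\eqref{cross}, $H(k)$ is irreducible for all but finitely many $k$. The flat energies $E_1,\dots,E_N$ are thus distinct, by (a). The band projectors
\begin{equation}
\Pi_s(k)=\prod_{s'\ne s}\frac{H(k)-E_{s'}}{E_s-E_{s'}}
\end{equation}
are real symmetric trigonometric polynomials. Consider Kato's generator of parallel transport~\cite{kato},
\begin{equation}
\Omega(k)=\sum_s\dot\Pi_s\Pi_s=-\sum_s\Pi_s\dot\Pi_s ,
\end{equation}
where the dot denotes $d/dk$ and the second form follows from $\sum_s\Pi_s^2=1$. The two forms show that $\Omega$ is antisymmetric, and that $[\Omega,\Pi_s]=\dot\Pi_s\Pi_s+\Pi_s\dot\Pi_s=\dot\Pi_s$. Hence
\begin{equation}
\dot H=[\Omega,H].
\label{lax}
\end{equation}

Let $\Omega_le^{ilk}$ be the highest harmonic of the real trigonometric polynomial $\Omega$, and suppose that $l\ge1$. The coefficient of $e^{i(l+1)k}$ in Eq.~\eqref{lax} gives $[\Omega_l,T]=0$. By (b), $\Omega_l$ is a polynomial in the symmetric matrix $T$, and so is symmetric. It is also antisymmetric, so it vanishes. Thus $\Omega$ is \emph{constant}, and
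\begin{equation}
[\Omega,V]=0,\quad[\Omega,P]=Q,\quad[\Omega,Q]=-P .
\label{comm}
\end{equation}
In particular $[\Omega,T]=iT$. The symmetry of $T$ is essential here, since a general isospectral pencil need not have a constant generator~\cite{poon}.

\subsubsection{A hidden reflection and the pattern of the phases}

A constant generator brings $T$ to the form of a shift, as in Refs.~\cite{litsing,poon}. Indeed, $T$ raises the eigenvalue of the Hermitian matrix $G=-i\Omega$ by one. So $T$ is nilpotent, and $T^{N-1}\neq0$ by (a). Choose an eigenvector $g$ of $G$ with $T^{N-1}g\ne0$. After normalization, $g,Tg,\dots,T^{N-1}g$ are an orthonormal eigenbasis of $G$ with distinct eigenvalues.

In this basis $T$ is a shift with positive weights, and $V$, which commutes with $G$, is real and diagonal. Both $P$ and $Q$ are irreducible tridiagonal matrices with zero diagonal. Therefore
\begin{equation}
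\text{$P$ and $Q$ have simple spectra, symmetric about $0$.}
\label{simple}
\end{equation}
Complex conjugation in this basis fixes $P$ and $V$, and reverses $Q$ and $\Omega$. Complex conjugation in the strand basis fixes all four. The product $R$ of the two conjugations is thus a unitary matrix that commutes with $P,V$ and anticommutes with $Q,\Omega$.

We return to the strand basis, and write $d_n=P_{nn}$, $p_n=P_{n,n+1}$ and $q_n=Q_{n,n+1}$. We may assume that the origin of $k$ was chosen to make $p_1=0$. Then $e_1$ is an eigenvector of $P$, and by Eq.~\eqref{simple} also of $R$. The spaces $L_n=\mathrm{span}(e_1,\dots,e_n)$ obey $L_{n+1}=L_n+PL_n+QL_n$, because $p_n$ and $q_n$ do not both vanish. By induction $R$ preserves every $L_n$. Being unitary and triangular, \emph{$R$ is diagonal}.

It follows that $Q_{nn}=0$. Also, $p_n\ne0$ requires $R_{n+1,n+1}=R_{nn}$, while $q_n\neq0$ requires $R_{n+1,n+1}=-R_{nn}$. So each link is of one of two types:
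\begin{equation}
\begin{aligned}
\text{sine:}&\quad q_n\ne0,\quad p_n=V_{n,n+1}=0;\\
\text{cosine:}&\quad p_n\ne0,\quad q_n=\Omega_{n,n+1}=0 .
\end{aligned}
\label{types}
\end{equation}
Link $1$ is a sine link.

Let $w\ge1$ be the largest distance of a nonzero entry of $\Omega$ from the diagonal. The $(n,n+w+1)$ entry of $[\Omega,T]=iT$ reads
\begin{equation}
\Omega_{n,n+w}\,T_{n+w,n+w+1}=T_{n,n+1}\,\Omega_{n+1,n+w+1}.
\label{outer}
\end{equation}
Hence every $\Omega_{n,n+w}$ is nonzero. Since $\Omega$ is real, links $n$ and $n+w$ have the same type.

The sine links cut $P$ into irreducible blocks. The first block is strand $1$. Let the second, $P_2$, occupy the strands $2,\dots,\ell+1$. Equation~\eqref{comm} gives $(d_1-P)\Omega e_1=q_1e_2$. By Eq.~\eqref{simple}, $d_1$ is an eigenvalue of the first block only. As $\Omega_{11}=0$, we obtain
\begin{equation}
\Omega e_1=q_1(d_1-P_2)^{-1}e_2 .
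\label{column}
\end{equation}
By (c), the last nonzero component of this vector lies on strand $\ell+1$. So $\ell=w$, and \emph{the sine links are exactly those with $n\equiv1\pmod w$}.

\subsubsection{The possible periods}

\textit{Period $w=1$.} All links are sine links, so $P$ and $V$ are diagonal. Equation~\eqref{outer} gives $\Omega_{n,n+1}=\gamma q_n$ with $\gamma\ne0$. By Eq.~\eqref{comm}, $V$ is a multiple of the identity and
\begin{equation}
\gamma(d_{n+1}-d_n)=1,\qquad 2\gamma(q_n^2-q_{n-1}^2)=-d_n,
\end{equation}
with $q_0=q_N=0$. Summing the second relation gives $\sum_nd_n=0$. Thus $d_n=-(N+1-2n)/(2\gamma)$ and $q_n^2=n(N-n)/(4\gamma^2)$. This is family I.

For $w\ge2$ no two sine links are adjacent. Then $Q$ has a $2\times2$ block with eigenvalues $\pm q_n$ on each sine link, and a zero block on each \emph{lone} strand, meaning a strand that touches no sine link. By Eq.~\eqref{simple}, there is at most one lone strand, and the $q_n^2$ of different sine links are distinct. The diagonal of $[\Omega,Q]=-P$ gives $d_n=0$ on a lone strand, and
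\begin{equation}
d_n=-d_{n+1}=-2\Omega_{n,n+1}q_n
\label{dn}
\end{equation}
on a sine link $n$.

\textit{Period $w=2$.} Write $a_n=q_n$ for odd $n$ and $a_n=p_n$ for even $n$, with $a_0=a_N=0$. Equation~\eqref{outer} gives $\Omega_{n,n+2}=\gamma a_na_{n+1}$ with $\gamma\neq0$. For odd $n$ put $\Omega_{n,n+1}=\eta_na_n$. The $(n,n+1)$ entry of $[\Omega,Q]=-P$ yields
\begin{equation}
\gamma(a_{n+1}^2-a_{n-1}^2)=-1\qquad(n\ \text{even}).
\label{even}
\end{equation}
For odd $n$, the $(n,n+2)$ and $(n+1,n+3)$ entries of $[\Omega,P]=Q$ yield, whenever they exist,
\begin{equation}
\eta_n=\gamma(d_n-d_{n+2}),\quad \eta_{n+2}=\gamma(d_{n+3}-d_{n+1}).
\end{equation}
The right hand sides agree by Eq.~\eqref{dn}, so all $\eta_n$ have one value $\eta$. Equations~\eqref{dn} and \eqref{even} now give
\begin{equation}
\eta=\gamma(d_1-d_3)=2\eta\gamma(a_3^2-a_1^2)=-2\eta .
\end{equation}
This holds for $N=3$ too, where $d_3=a_3=0$. So $\eta=0$ and all $d_n$ vanish. The $(n,n+1)$ entry of $[\Omega,P]=Q$ then yields
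\begin{equation}
\gamma(a_{n+1}^2-a_{n-1}^2)=1\qquad(n\ \text{odd}).
\end{equation}
Starting from $a_0=0$ we find $a_{2m}^2=m/\gamma$. For even $N$ this contradicts $a_N=0$. Hence $N=2M+1$, and Eq.~\eqref{even} gives $a_{2m-1}^2=(M+1-m)/\gamma$.

It remains to find $V$, whose rungs lie on the even links only. The $(n,n+3)$ entries of $[\Omega,V]=0$ show that $V_{n,n+1}/a_n$ has one value $\kappa$ on these links. So $V=\kappa P+\epsilon$ with $\epsilon$ diagonal, and $\kappa Q+[\Omega,\epsilon]=0$. The first term has entries only at distance one from the diagonal, and the second only at distance two. Thus $\kappa=0$ and $\epsilon_{n+2}=\epsilon_n$. This is family II.

\textit{Periods $w\ge3$.} Here $N\ge w+1$, and the strands $3,\dots,w$ are lone, so $w=3$. Strand $4$ would be a second lone strand for $N=4$, and strand $6$ for $N\ge6$. Only $N=5$ is left. By Eq.~\eqref{dn} the diagonal of $P$ is $(d,-d,0,-d',d')$. The eigenvalues of $P$ are $d$, $d'$ and the zeros of
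\begin{multline}
\chi(E)=\det(E-P_2)=E(E+d)(E+d')\\
-p_2^2(E+d')-p_3^2(E+d).
\end{multline}
The spectrum is simple, so $d\ne d'$. Then $\chi(-d)=p_2^2(d-d')$ and $\chi(-d')=p_3^2(d'-d)$ are nonzero. The symmetry of the spectrum forces $d'=-d\neq0$, and also $\chi(0)=0$, that is, $p_2^2=p_3^2$.

Equation~\eqref{column} now gives $\Omega_{21}=-q_1p_3^2/\chi(d)=q_1/(2d)$, and Eq.~\eqref{dn} gives $q_1^2=d^2$. The same calculation from strand $5$ gives $q_4^2=d'^2=q_1^2$. This contradicts the simplicity of the spectrum of $Q$, and completes the proof of Result 2.

\medskip
One consequence is that, for $N\geq4$, no field profile can flatten all the bands of an unstaggered strip whose diagonals have a common strength. This holds whatever its potentials, rungs and legs may be.

The presence of every cross is a necessary hypothesis. Take two copies of family I with $N=2$, and join them without a cross through $V=-c(e_2-e_3)(e_2-e_3)^\dagger$. The characteristic polynomial is $(E^2+cE-1)^2-c^2E^2$, so this network is completely flat and lies in neither family.

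\subsubsection{Uniqueness of the staggered solution}

\noindent\textbf{Result 3.} \textit{Consider a staggered CSN \eqref{stag} with $t_y=0$ and arbitrary profiles $D$ and $B$. For even $N$, all its bands are flat if and only if $v=-u$ and, up to sign changes of the strands, $t_xD=t\Gamma Z$ and $uB=tX$ for some $t\ne0$. For odd $N$ this is the only completely flat profile with $v=-u$.}

\medskip
Sufficiency is Result 1. For necessity, take an odd column and the next even one as the unit cell. The Bloch Hamiltonian is
\begin{equation}
\mathcal H(k)=\begin{pmatrix}0&h\\h^\dagger&0\end{pmatrix},\quad h=T_1+zT_2,\quad z=e^{-ik}.
\label{chiral}
\end{equation}
Let all bands be flat. Then $u\ne v$, since otherwise $h$ would vanish at $z=-1$, and so at every $z$.

For even $N$ we have $\det B\ne0$. If $\lambda_i$ are the eigenvalues of $-t_xB^{-1}D$, then
\begin{equation}
\det h=\det B\,\prod_i\big[(u-\lambda_i)+z(v-\lambda_i)\big].
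\end{equation}
This polynomial is nonzero at $z=-1$, and flatness makes its modulus constant on $|z|=1$. It is therefore a monomial, so each $\lambda_i$ equals $u$ or $v$. Conjugation by $\Gamma$ reverses $B^{-1}D$, so the $\lambda_i$ come in opposite pairs. Since $uv\ne0$, we get $v=-u$.

Now let $v=-u$, with $N$ of either parity. Put $\Psi_j=\Gamma^j\Lambda\Phi_j$, where $\Lambda=\mathrm{diag}(i^n)$. This gauge change removes the staggering and leaves
\begin{equation}
\begin{gathered}
T_{nn}=t_xD_{nn}\Gamma_{nn},\\
T_{n,n+1}=T_{n+1,n}=iuB_{n,n+1}\Gamma_{nn}.
\end{gathered}
\end{equation}
The spectrum is still a finite set, so Result 2 applies. Family II is excluded, because its adjacent links differ in phase by $\pm\pi/2$. Hence $T=t(Z-iX)$ up to strand signs, and $t$ is real because $T_{nn}$ is. This proves Result 3.

\section{Topological properties}

We now keep the staggered profile \eqref{profile}, and allow $t_x$, $u$ and $v$ to leave the flat point.

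\subsection{The topological invariants}

For $t_y=0$ the Hamiltonian \eqref{chiral} has the chiral symmetry $(-1)^j$. When the gap at $E=0$ is open, the winding number $\nu$ is the number of zeros of $\det h(z)$ in $|z|<1$. By Eq.~\eqref{rot}, constant unitary matrices turn $h$ into
\begin{equation}
\begin{gathered}
\tilde h=g_+S_++g_-S_-,\\
g_\pm=(t_x\pm u)+z(t_x\pm v).
\end{gathered}
\label{htilde}
\end{equation}
For even $N$,
\begin{equation}
\det\tilde h=(b_1b_3\cdots b_{N-1})^2\,(-g_+g_-)^{N/2}.
\label{det}
\end{equation}
The function $g_\pm$ has a zero in $|z|<1$ exactly when $(v-u)(u+v\pm2t_x)>0$. For $u\ne v$ the phase diagram is therefore
\begin{equation}
\nu=\begin{cases}
N/2,&|u+v|<2|t_x|,\\
N,&|u+v|>2|t_x|,\ |v|>|u|,\\
0,&|u+v|>2|t_x|,\ |v|<|u| .
\end{cases}
\end{equation}
The completely flat strip lies in the phase $\nu=N/2$.

The transitions differ from those of independent SSH chains. Take $u+v=-2t_x\ne0$ with $u\ne v$. Then $g_+$ has a simple zero at $k=0$, where $\tilde h=4t_xS_-$ has just one vanishing singular value. By Eq.~\eqref{det}, a single pair of bands closes the gap, as
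\begin{equation}
E\propto\pm|k|^{N/2}.
\end{equation}
The same holds at $u+v=2t_x$. Decoupled SSH chains close their gaps linearly, whereas here the width sets the exponent.

For odd $N$, $\det\tilde h$ vanishes identically, and two flat bands stay at $E=0$ for all $t_x,u,v$. When $N=3$ the other bands obey $E^2=2(|g_+|^2+|g_-|^2)$, and are flat whenever $uv=-t_x^2$. So the conclusion $v=-u$ in Result 3 cannot be extended to all odd $N$.

Finally, take the flat point with even $N$ and a value of $t_y$ that lifts the degeneracy. The CLS's of Eq.~\eqref{slant} are Wannier functions, and the Zak phase of a band is $2\pi$ times the mean cell index of its CLS~\cite{zak}. Both $h_\pm$ commute with $n\to N+1-n$ and have simple spectra. Each CLS of chain $r$ therefore has a density symmetric about the midpoint of the columns $r+N/2$ and $r+N/2+1$. This point lies inside a cell if $r+N/2$ is odd, and between two cells otherwise. Thus $N$ of the flat bands have Zak phase $\pi$, and the other $N$ have Zak phase $0$.

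\subsection{The edge states}

Edge states arise where a boundary cuts compact Wannier functions, as discussed for narrow ladders in Ref.~\cite{zurita2}. Equation~\eqref{slant} gives their exact number at any width. Keep only the columns $j\ge1$, at the flat point and with any $t_y$. The change of basis acts within each column, so it respects this boundary.

The chains with $r\ge0$ are intact and carry the bulk CLS's. For $\ell=1,\dots,N-1$, the chain $r=\ell-N$ keeps only its last $\ell$ sites, in the columns $1,\dots,\ell$. The number of independent eigenstates orthogonal to all bulk CLS's is therefore
\begin{equation}
\sum_{\ell=1}^{N-1}\ell=\frac{N(N-1)}2 ,
\end{equation}
and all of them vanish beyond column $N-1$. For $N\ge4$ this exceeds the number available to any decoupled staggered strip. The energies are the eigenvalues of the last $\ell\times\ell$ block of the corresponding $h_\pm$. Some may coincide with a flat band energy.

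For $t_y=0$ the energies are $E=2tx$, where $x$ runs over the zeros of the Krawtchouk polynomials $K_1,\dots,K_{N-1}$, defined by $K_0=1$, $K_1=x$ and
\begin{equation}
K_{\ell+1}=xK_\ell-\ell(N-\ell)K_{\ell-1}.
\end{equation}
The zeros of $K_N$ give the flat bands, and those of $K_{N-1}$ strictly interlace them. So \emph{every gap holds an edge state}.

Moreover, $K_\ell(0)=0$ exactly for odd $\ell$, and the corresponding state lives on the odd columns. For even $N$ there are thus $N/2$ zero modes of one chirality, in agreement with $\nu=N/2$. Chiral symmetry protects these modes, though it does not pin the other edge levels. With four strands, for example, the flat bands are at $\pm2t$ and $\pm6t$, and each end binds six in-gap states, at $0$ (twice), $\pm2\sqrt3\,t$ and $\pm2\sqrt7\,t$.

\section{Conclusion}

Decoupling a staggered Creutz strip into SSH chains gives at most four flat bands. With the profile \eqref{profile}, the same bonds give $2N$, along with $N(N-1)/2$ compact states at each end. For even $N$ without rungs, the flat strip is unique and has winding number $N/2$. The uniqueness rests on a complete classification of unstaggered strips in a field of arbitrary transverse profile, where the Creutz ladder and the diamond chain each have exactly one continuation to greater widths. We have not classified staggered strips with rungs, or those of odd width with $v\ne-u$. Since the staggered solution needs only real couplings of both signs between first and second neighbors, it may suit photonic lattices and electrical circuits.

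\end{document}
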